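\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{\bf Exact Dirac dynamics with finitely many chronons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\centering SUMMARY}

Galiautdinov and Finkelstein built the variables of a spin-1/2 quantum from $N$ hexads of Clifford units, or chronons. They proposed an SO(3,3)-invariant dynamics intended to approach the free Dirac equation as $N\to\infty$. We diagonalize that dynamics and find that it has no solutions unless the chronon condensate carries a spin of order $N$.

From the same variables we construct another dynamics, a finite square matrix. For every odd $N\ge3$ its null vectors correspond \emph{exactly} to the Taylor polynomials of degree $(N-1)/2$ of the solutions of Dirac's equation. This holds for any mass and in any external gravitational, Yang-Mills and Higgs field. The matrix is exactly Lorentz and gauge covariant, follows from an action principle, and has no doubled solutions. We also prove a continuum limit, with an error exponentially small in $N$ for analytic solutions.

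\section*{\centering INTRODUCTION}

{\it ...the supreme goal of all theory is to make the irreducible basic elements as simple and as few as possible without having to surrender the adequate representation of a single datum of experience. ---ALBERT EINSTEIN \cite{EINSTEIN}}

\medskip

Can a quantum with finitely many modes obey Dirac's equation without loss of Lorentz or gauge invariance? Galiautdinov's thesis \cite{THESIS} and his paper with Finkelstein \cite{GF} approach this question through algebraic simplicity. Following Yang and Segal \cite{YANG,SEGAL}, they replace the Heisenberg algebra by $\so(3,3)$, and they realize it in the Clifford algebra of $6N$ chronons. They argue that their dynamics $\tilde D$ reduces for large $N$ to the free Dirac operator. The mass is fixed by the chronon time $\chi$, and there is a small additional spin-orbit coupling. The reduction is heuristic, and the treatment of gauge transformations is left unfinished.

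Later work in this program obtains the neutral Dirac equation as a correspondence limit of a theory of octads \cite{BAUGH}, and proposes extensions to gauge fields and gravity \cite{DRF11}. We know of no theorem there that relates the finite solutions to the continuum ones. The rigorous limits that we know for related matrix geometries concern compact Euclidean spaces and are asymptotic \cite{FP,PISACANE,RIEFFEL}.

In this work we replace the asymptotic correspondence by an exact one. Write $N=2k+1$, and call the Taylor polynomial of degree $k$ at a chosen event a $k$-\emph{jet}. Our results are as follows.

\medskip
{\bf 1) The SO(3,3) dynamics must be changed.}

On a Lorentz-invariant condensate $\tilde D$ has only two eigenvalues, and neither is zero (Proposition 1).

\medskip
{\bf 2) Exact equivalence.}

To the Dirac operator $D$ of any smooth background we assign a polynomial $\breve D$ in the chronon variables. Its kernel is naturally isomorphic to the space of $k$-jets of solutions of $D\psi=0$. For an internal multiplet with $r$ components, the dimension is $4r\binom{k+3}{3}$ in every background (Theorem 1).

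\medskip
{\bf 3) Exact covariance.}

$\breve D$ is covariant under Lorentz transformations and ordinary gauge transformations. In the free case its solution space has the symmetry $\so(3,2)$, the largest possible within $\so(3,3)$. The spin-orbit term can be kept or removed without changing any solution (Corollary).

\medskip
{\bf 4) Continuum limit at finite chronon time.}

As $N\to\infty$ with $\chi$ fixed we recover the Heisenberg relations and the solutions of Dirac's equation, at finite mass (Theorem 2).

\medskip
Several of our tools are known, and we credit them where they enter. The new step is the factorization (\ref{eq:FACTOR}), which carries an arbitrary Dirac operator into the finite algebra while preserving its solutions.

\section*{\centering CHAPTER I\\ THE CONDENSATE AND ITS EXCITATIONS}

\subsection*{CHRONON VARIABLES}

We set $\hbar=c=1$ and work over $\Cbb$. The indices $\omega,\rho,\lambda,\kappa$ run from 0 to 5, and $\mu,\nu$ run from 0 to 3. The metric $G={\rm diag}(+,-,-,-,+,+)$ has Minkowski block $\eta$. The chronons obey
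\[
\{\gamma^\omega(n),\gamma^\rho(n')\}=2\delta_{nn'}G^{\omega\rho},\qquad n,n'=1,\dots,N.
\]
Their spinor space is $(\Cbb^8)^{\otimes N}$, and $\gamma^{\omega\rho}(n)=\frac12[\gamma^\omega(n),\gamma^\rho(n)]$ acts on the $n$th factor \cite[Appendix E]{THESIS}. The last hexad carries the spin of the quantum, and we omit its label. The other hexads give
\[
L^{\omega\rho}=\frac12\sum_{n=1}^{N-1}\gamma^{\omega\rho}(n),
\]
with
\begin{equation}\label{eq:SO33}
[L^{\omega\rho},L^{\lambda\kappa}]=G^{\rho\lambda}L^{\omega\kappa}-G^{\omega\lambda}L^{\rho\kappa}-G^{\rho\kappa}L^{\omega\lambda}+G^{\omega\kappa}L^{\rho\lambda}.
\end{equation}
Put
\[
k=\frac{N-1}{2},\qquad m=\frac1{2\chi},\qquad R=\frac km .
\]
The variables of \cite{THESIS} are then
\[
\breve\imath=L^{45}/k,\qquad \breve x^\mu=-L^{\mu4}/m,\qquad \breve p^\mu=L^{\mu5}/R,
\]
and the dynamics proposed there is $\tilde D=\frac1{2R}\gamma^{\omega\rho}L_{\omega\rho}$. We split it as $\tilde D=D_\parallel+D_\perp$, where $D_\perp$ collects the terms with an index 4:
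\begin{equation}\label{eq:SPLIT}
D_\parallel=\gamma^{\mu5}\breve p_\mu+\frac1{2R}\gamma^{\mu\nu}L_{\mu\nu},\qquad
D_\perp=-\frac{m^2}{k}\gamma^{\mu4}\breve x_\mu+m\,\gamma^{45}\breve\imath .
\end{equation}

The operator $H=-iL^{45}$ has its spectrum in $[-k,k]$. The \emph{condensate} is the eigenspace $H=k$, on which $\breve\imath=i$. It carries a representation of the Lorentz algebra $L^{\mu\nu}$.

\subsection*{SPECTRUM OF THE SO(3,3) DYNAMICS}

{\bf Proposition 1:} {\it Let $V$ be the $\so(3,3)$-module generated by a Lorentz multiplet of spins $(j_1,j_2)$ in the condensate, and let $j=\max(j_1,j_2)$. Every eigenvalue $E$ of $\tilde D$ on $V\otimes\Cbb^8$ satisfies
\[
|E|\ge m\left(1-\frac{2j+2}{k}\right).
\]
Hence $\tilde D\Psi=0$ has a nonzero solution only if $j\ge(N-5)/4$. If $j=0$, the eigenvalues are $-m$ and $m(1+4/k)$.}

\medskip
{\bf Proof:} Since $H$ is maximal on the multiplet, $V$ is irreducible with highest weight $\ell=(k,\,j_1+j_2,\,j_1-j_2)$. On such a module the Casimir operator $C=-\frac12L^{\omega\rho}L_{\omega\rho}$ equals $\ell_1(\ell_1+4)+\ell_2(\ell_2+2)+\ell_3^2$. On $\Cbb^8$ its value is $15/4$. The Casimir operator of $L^{\omega\rho}+\frac12\gamma^{\omega\rho}$ is therefore $C+15/4-R\tilde D$.

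The irreducible summands of $V\otimes\Cbb^8$ have as highest weights the dominant ones among $\ell+\epsilon/2$, with $\epsilon\in\{\pm1\}^3$. On each summand
\[
R\tilde D=3-\epsilon_1(k+2)-\epsilon_2(\ell_2+1)-\epsilon_3\ell_3 .
\]
The last two terms add up to $\pm(2j_1+1)$ or $\pm(2j_2+1)$, which gives the bound. For $j=0$ dominance requires $\epsilon_2=1$, so that $R\tilde D$ is $-k$ or $k+4$. \done

Thus, for condensates of spin $o(N)$, the spectrum of $\tilde D$ stays away from zero, and the proposed reduction to Dirac's equation fails.

A quantum of spin 1/2 calls for $j=0$. {\bf From now on $N\ge3$ is odd, $\Omega$ is a Lorentz scalar in the condensate, and $V$ is the irreducible module that it generates.} Such a vector exists. In each hexad the eigenspace $\gamma^{45}(n)=i$ is a Dirac spinor, and two Dirac spinors can be paired to a scalar.

\subsection*{COMMUTING COORDINATES}

An external field is a function of commuting coordinates, whereas the $\breve x^\mu$ do not commute. By (\ref{eq:SO33}), the components of $aL^{\mu4}+bL^{\mu5}$ commute exactly when $a^2+b^2=0$. Up to scale there are two such vectors:\footnote{They are the translations and special conformal transformations of the complexified algebra. Their use as flat phase-space variables of the Yang algebra $\so(2,4)$ is due to Martini\'c Bila\'c, Meljanac and Mignemi \cite{MMM}.}
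\[
Z^\mu=\frac im\,(L^{\mu4}-iL^{\mu5}),\qquad
P^\mu=\frac{i}{2R}\,(L^{\mu4}+iL^{\mu5}).
\]
They obey
\begin{equation}\label{eq:ZP}
[H,Z^\mu]=-Z^\mu,\qquad [H,P^\mu]=P^\mu,\qquad
[P^\mu,Z^\nu]=\frac1k(\eta^{\mu\nu}H+L^{\mu\nu}).
\end{equation}
The original variables are
\begin{equation}\label{eq:BACK}
\breve p^\mu=-P^\mu+\frac{m^2}{2k}Z^\mu,\qquad
\breve x^\mu=\frac{ik}{m^2}P^\mu+\frac i2Z^\mu .
\end{equation}
{\bf We take $Z^\mu$ as the position variable.}

\subsection*{WAVE FUNCTIONS}

Any product of more than $2k$ of the $Z^\mu$ vanishes, since each factor lowers $H$ by one. Every formal power series $f(z)$ in four variables therefore defines a mode
\[
\Phi f=f(Z)\,\Omega .
\]
Let $\vt=z^\mu\pa_\mu$, $z^2=z_\mu z^\mu$ and $\Box=\pa_\mu\pa^\mu$. Under $\Phi$ the chronon variables correspond to the following operators on series:
\begin{equation}\label{eq:REAL}
\begin{gathered}
Z^\mu=z^\mu,\qquad H=k-\vt,\qquad L_{\mu\nu}=z_\mu\pa_\nu-z_\nu\pa_\mu,\\
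kP_\mu=(k-\vt)\pa_\mu+\tfrac12z_\mu\Box .
\end{gathered}
\end{equation}
Indeed, the operators given for $H$, $L_{\mu\nu}$ and $P_\mu$ act on 1 as the chronon variables act on $\Omega$, and they have the required commutators with $z^\nu$. The claim follows by induction on the degree.\footnote{This is the standard Fourier-transformed realization of a generalized Verma module. See \cite{KOSS}, and \cite{KS} for spinors.} In particular $\Phi$ maps onto $V$. We use the same letter for two operators that $\Phi$ intertwines.

The homogeneous polynomials of degree $n$ are mapped onto the eigenspace $H=k-n$. We call it the $n$th \emph{layer} $V_n$, for $0\le n\le2k$.

We shall use the positive definite Fischer product, in which the monomials $z^\alpha$ are orthogonal with squared norm $\alpha!$. In it $z^\mu$ and $\pa/\pa z^\mu$ are mutually adjoint. So are $z^2$ and $\Box$, and hence $z^2\Box\ge0$.

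\medskip
{\bf Proposition 2:} {\it $\Phi$ is injective on polynomials of degree at most $k$.}

\medskip
{\bf Proof:} The kernel of $\Phi$ is graded and stable under $P_\mu$. Let $f\ne0$ be a homogeneous element of the kernel, of least degree $n$. Then $n\ge1$, and $P_\mu f=0$ by minimality. Hence
\[
0=k\,z^\mu P_\mu f=\left[n(k-n+1)+\tfrac12z^2\Box\right]f .
\]
For $1\le n\le k$ the bracket is positive definite, so $n>k$. \done

\subsection*{THE KINETIC OPERATOR}

Let $S\cong\Cbb^4$ be a half-spinor space of the last hexad. On it $\Gamma^\mu=-i\gamma^{\mu5}$ are Dirac matrices:
\begin{equation}\label{eq:GAMMA}
\{\Gamma^\mu,\Gamma^\nu\}=2\eta^{\mu\nu},\qquad
\tfrac12[\Gamma^\mu,\Gamma^\nu]=\gamma^{\mu\nu},\qquad
\gamma^{\mu4}=i\gamma^{45}\Gamma^\mu .
\end{equation}
We give $S$ a positive definite product in which the $\Gamma^\mu$ are unitary. Let $W=\Cbb^r$ carry the internal multiplet. The mode space of the quantum is
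\[
\Mc=V\otimes S\otimes W ,
\]
and we extend $\Phi$ to series with values in $S\otimes W$. Define
\[
X=\Gamma_\mu z^\mu,\qquad Y=\Gamma^\mu\pa_\mu,\qquad Q=\Gamma^\mu P_\mu,\qquad \sigma=\gamma^{\mu\nu}L_{\mu\nu}.
\]
The operators $X$, $Q$ and $\sigma$ act both on series and on $\Mc$. The operator $Y$ acts only on series. Clifford's law gives
\begin{equation}\label{eq:XY}
X^2=z^2,\quad Y^2=\Box,\quad XY=\vt+\tfrac12\sigma,\quad YX=\vt+4-\tfrac12\sigma .
\end{equation}
Combining this with (\ref{eq:REAL}), we find
\begin{equation}\label{eq:QY}
kQ=\Lambda_0Y,\qquad
\Lambda_0=k-\vt+\tfrac12XY=k+2-\tfrac12YX .
\end{equation}
Since $X$ and $Y$ are Fischer adjoints, $XY\ge0$.

\medskip
{\bf Lemma:} {\it Let $h(z)$ and $\xi(z^1,z^2,z^3)$ be homogeneous of degrees $n-1$ and $n$. There is exactly one homogeneous $f$ of degree $n$ with $Yf=h$ and $f|_{z^0=0}=\xi$.}

\medskip
{\bf Proof:} Expand $f$ in powers of $z^0$. Since $\Gamma^0$ is invertible, the equation fixes each coefficient in terms of the preceding one. \done

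{\bf Proposition 3:} {\it The kernel of $Q$ on $\Mc$ lies in the layers $n\le k$ and has dimension $4r\binom{k+3}{3}$.}

\medskip
{\bf Proof:} $Q$ lowers the layer by one, so we may treat the layers separately.

Let $f$ be homogeneous of degree $n\le k$. By Proposition 2 and (\ref{eq:QY}), $Q\Phi f=0$ if and only if $\Lambda_0Yf=0$. In degree $n-1$ the operator $\Lambda_0=k-n+1+\frac12XY$ is positive definite, so the condition is $Yf=0$. By the Lemma, this equation has $4r\binom{n+2}{2}$ independent solutions. The sum over $0\le n\le k$ is $4r\binom{k+3}{3}$.

For $n>k$ we use the half-turn $w=\exp(\pi L^{05})$, acting on $V$. Conjugation by $w$ multiplies $L^{\omega\rho}$ by $-1$ for each index equal to 0 or 5. It sends $H$ to $-H$, so $wV_n=V_{2k-n}$. It also sends
\[
L^{04}+iL^{05}\mapsto-(L^{04}-iL^{05}),\qquad
L^{j4}+iL^{j5}\mapsto L^{j4}-iL^{j5}\quad(j=1,2,3).
\]
Hence $wQw^{-1}$ is a nonzero multiple of $\Gamma_0X\Gamma_0$. Now $X$ is injective on polynomials, because $X^2=z^2$. By Proposition 2 it is then injective on the layers up to $k-1$. Since $2k-n\le k-1$, it follows that $Q$ is injective on layer $n$. \done

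\section*{\centering CHAPTER II\\ EXACT DIRAC DYNAMICS}

\subsection*{EXTERNAL FIELDS}

Let $\Ac$ be the algebra of operators on series generated by $\vt$, the $L_{\mu\nu}$, and multiplication by formal series with values in ${\rm End}(S\otimes W)$. By (\ref{eq:REAL}), each element of $\Ac$ also acts on $\Mc$, as a polynomial in the chronon variables. No element of $\Ac$ lowers the degree or the layer.

Consider a smooth space-time with metric $g$, a gauge connection $A$ on the internal multiplet, and an arbitrary matrix function $M$. The function $M$ includes the mass and any Higgs or Pauli couplings. Choose an event and a spin frame there. Let $z^\mu$ be the corresponding Riemann normal coordinates. Extend the frame to a tetrad $e_\mu$ by parallel transport along the radial geodesics, and let $\varpi_\mu$ be its spin connection. Dirac's operator is
\begin{equation}\label{eq:DIRAC}
D=i\Gamma^\mu(e_\mu+\varpi_\mu+A_\mu)-M .
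\end{equation}
We let it act on series by expanding its coefficients at $z=0$.

\medskip
{\bf Proposition 4:} {\it $D=iY+B$ with $B\in\Ac$.}

\medskip
{\bf Proof:} Only the vector fields $e_\mu-\pa_\mu$ need attention. Parallel transport gives $\vt=z^\nu e_\nu$. By the Gauss lemma, $\vt$ is the gradient of $z^2/2$. Thus $e_\mu(z^2/2)=z_\mu$, and $e_\mu-\pa_\mu$ annihilates $z^2$.

Let $h^\nu\pa_\nu$ be one of its homogeneous parts, with coefficients of degree $n$. Then $z_\nu h^\nu=0$. Differentiating, we get $z_\nu\pa^\mu h^\nu=-h^\mu$. Together with Euler's identity this gives
\[
(\pa^\mu h^\nu)L_{\mu\nu}=(n+1)\,h^\nu\pa_\nu .
\]
Summing over $n$ expresses the vector field as a combination of the $L_{\mu\nu}$ with series coefficients. \done

\subsection*{THE DYNAMICS}

{\bf The finite dynamics associated with $D=iY+B$ is}
\begin{equation}\label{eq:DEF}
\boxed{\;\breve D=i\Gamma^\mu P_\mu+\frac1{2k}\{H,B\}+\frac1{4k}[\sigma,B]+\frac{i}{2k}\,B\,\Gamma_\mu Z^\mu B\;}
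\end{equation}
acting on $\Mc$. It involves only finitely many Taylor coefficients of the background. By (\ref{eq:XY}), the operator $XD=iXY+XB$ also belongs to $\Ac$. We may therefore consider the family
\[
\breve D_\beta=\breve D+\frac\beta k\,XD,\qquad\beta\in\Cbb .
\]

{\bf Theorem 1:} {\it Let $N=2k+1\ge3$, let $D=iY+B$ with $B\in\Ac$, and let $\beta\in\Cbb$.
\begin{enumerate}
\item The solutions of $\breve D_\beta\Psi=0$ in $\Mc$ are exactly the modes $\Psi=\psi(Z)\Omega$, where $\psi$ is a formal series with $D\psi=0$.
\item Such a $\Psi$ determines the $k$-jet of $\psi$ and is determined by it. The $k$-jet of the Cauchy data $\psi|_{z^0=0}$ may be prescribed freely and fixes $\Psi$. In particular,
\[
\dim\ker\breve D_\beta=4r\binom{k+3}{3}.
\]
\item No operator $iQ+T$, with $T$ not lowering the layer, has a kernel of larger dimension.
\item Under a gauge transformation $D\mapsto UDU^{-1}$, with $U(z)\in{\rm GL}(W)$,
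\[
\breve D_\beta\mapsto U(Z)\,\breve D_\beta\,U(Z)^{-1}.
\]
A Lorentz transformation of the frame at $z=0$ conjugates $\breve D_\beta$ by the corresponding operator generated by $L^{\mu\nu}+\frac12\gamma^{\mu\nu}$.
\end{enumerate}
For the operator (\ref{eq:DIRAC}), $\psi$ may be taken to be the Taylor series of a smooth solution near $z=0$.}

\medskip
{\bf Proof:}

STEP 1: Factorization. By (\ref{eq:XY}), (\ref{eq:QY}) and $\vt=k-H$,
\[
\Lambda_0=\tfrac12(k+H)+\tfrac14\sigma,\qquad
\tfrac12XY=\tfrac12(k-H)+\tfrac14\sigma,
\]
and also $k+2+\frac i2DX=\Lambda_0+\frac i2BX$. Therefore, on series,
\begin{align*}
\left(k+2+\tfrac i2DX\right)D
&=ikQ+\Lambda_0B-\tfrac12B\,XY+\tfrac i2BXB\\
&=ikQ+\tfrac12\{H,B\}+\tfrac14[\sigma,B]+\tfrac i2BXB .
\end{align*}
Every term in the last line acts on $\Mc$, and their sum is $k\breve D$. Thus
\begin{equation}\label{eq:FACTOR}
k\,\breve D_\beta\,\Phi=\Phi\left(k+2+\tfrac i2DX+\beta X\right)D .
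\end{equation}
It follows that $\Phi$ maps every formal solution into $\ker\breve D_\beta$.

STEP 2: Lower bound. Denote homogeneous parts by subscripts. The equation $D\psi=0$ reads $iY\psi_n=-(B\psi)_{n-1}$, and the right side involves only $\psi_0,\dots,\psi_{n-1}$. By the Lemma, every formal Cauchy datum $\xi$ belongs to exactly one formal solution. Moreover, the $k$-jets of $\xi$ and $\psi$ determine each other.

The polynomials $\xi$ of degree at most $k$ form a space of dimension $4r\binom{k+3}{3}$. By Proposition 2, the map $\xi\mapsto\Phi\psi$ is injective on this space.

STEP 3: Upper bound. Suppose that $T$ does not lower the layer and that $(iQ+T)\Psi=0$. Let $\Psi_n$ be the lowest nonzero layer of $\Psi$. The component of the equation in layer $n-1$ is $Q\Psi_n=0$; for $n=0$ this holds trivially. Filtering the kernel by the lowest layer, we obtain
\[
\dim\ker(iQ+T)\le\dim\ker Q=4r\binom{k+3}{3}
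\]
from Proposition 3. This proves part 3.

The operator $\breve D_\beta$ is of this form. So the solutions of Step 2 exhaust its kernel, which proves part 1. Proposition 3 also shows that $n\le k$. Hence a solution whose layers $0,\dots,k$ vanish is zero. With Proposition 2 and Step 2, this proves part 2.

STEP 4: Covariance. The operator $UDU^{-1}$ is again of the form $iY+B'$ with $B'\in\Ac$. Since $U$ commutes with $X$, the operator to the right of $\Phi$ in (\ref{eq:FACTOR}) is conjugated by $U$. As $\Phi U=U(Z)\Phi$ and $\Phi$ is onto, $\breve D_\beta$ is conjugated by $U(Z)$. A change of the initial frame acts on the normal coordinates and the tetrad by a constant Lorentz transformation. This commutes with $X$ and is intertwined by $\Phi$, so the same argument applies.

Finally, the surface $z^0=0$ is spacelike near the origin. The Cauchy problem for (\ref{eq:DIRAC}) is symmetric hyperbolic there, and has a smooth local solution for polynomial data \cite{FRIEDRICHS}. By Step 2, its Taylor series is the formal solution with those data. \done

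A generic square matrix has no null vectors. Theorem 1 shows that no external field lifts the degeneracy of $\breve D$. The number of solutions is that of the Cauchy data of one Dirac multiplet, so there is no doubling. The mass in $M$ is arbitrary and may be zero. Appendix A derives the equation $\breve D\Psi=0$ from an invariant action.

\subsection*{THE MASS TERM AND THE SPIN-ORBIT COUPLING}

Take flat space, $r=1$ and $B=-m$, with the mass $m=1/2\chi$ of \cite{THESIS}. Then
\begin{align*}
\breve D_0&=iQ-\frac mkH+\frac{im^2}{2k}X,\\
\breve D_{im}&=iQ-\frac{im^2}{2k}X-\frac m{2k}\sigma-m .
\end{align*}
On the other hand, inserting (\ref{eq:BACK}) and (\ref{eq:GAMMA}) into (\ref{eq:SPLIT}) gives
\[
D_\perp=\gamma^{45}\left(Q+\frac{m^2}{2k}X+\frac{im}kH\right),\qquad
D_\parallel=-iQ+\frac{im^2}{2k}X+\frac m{2k}\sigma .
\]
Comparing, we have
\begin{equation}\label{eq:HALVES}
D_\perp=-i\gamma^{45}\breve D_0,\qquad D_\parallel+m=-\breve D_{im}.
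\end{equation}

{\bf Corollary:} {\it On $V\otimes S$ the equations $D_\perp\Psi=0$ and $(D_\parallel+m)\Psi=0$ have the same solutions. These are the modes $\psi(Z)\Omega$ with $(i\Gamma^\mu\pa_\mu-m)\psi=0$. The subalgebra of $\so(3,3)$ preserving this solution space is exactly $\so(3,2)$.}\footnote{Both operators are classical. $D_\parallel$ has the form of Dirac's de Sitter operator \cite{DIRAC35}. $D_\perp$ is Parthasarathy's operator \cite{PARTHASARATHY} for the pair $(\so(6),\so(5))$, and its kernel as an abstract module is an instance of Dirac cohomology \cite{HKP}. The Corollary identifies that kernel with jets of Minkowski solutions, and Theorem 1 shows that it persists in external fields.}

\medskip
{\bf Proof:} The first two statements follow from (\ref{eq:HALVES}) and Theorem 1.

Both operators commute with the $\so(3,2)$ that fixes the axis 4. This subalgebra is maximal, since its complement is the irreducible vector representation. On the solutions, $\tilde D=D_\parallel+D_\perp=-m$. By the proof of Proposition 1, this eigenspace of $\tilde D$ in $V\otimes S$ is an irreducible $\so(3,3)$-module of highest weight $(k+\frac12,\frac12,\pm\frac12)$. By Weyl's formula its dimension is $4\binom{k+4}{4}$, which exceeds $4\binom{k+3}{3}$. The solutions form a proper nonzero subspace of it, and so cannot be $\so(3,3)$-invariant. \done

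Each half of $\tilde D$ thus yields Dirac's equation exactly. In $D_\perp$ no bare mass is added: the mass comes from $\breve\imath$, as \cite{THESIS} intended. The spin-orbit term occurs in $D_\parallel$ and not in $D_\perp$. Since the solutions coincide, this term cannot serve as a signature of chronons in the present dynamics.

\subsection*{THE CONTINUUM LIMIT}

Let $k\to\infty$ with $\chi$ fixed. By (\ref{eq:BACK}) and (\ref{eq:REAL}), on every fixed polynomial,
\[
Z^\mu=z^\mu,\qquad \breve p_\mu=-\pa_\mu+O(1/k),\qquad \breve\imath=i+O(1/k).
\]
The Heisenberg relations are therefore recovered without sending $\chi$ to zero. We also see that $(m^2/k)\breve x_\mu\to i\pa_\mu$. In this limit the $\breve x$-term of $\tilde D$ is as large as its $\breve p$-term and cannot be discarded.

By Proposition 2, the layers $0,\dots,k$ of a solution $\Psi$ define a polynomial $\psi^{(k)}=\sum_{n\le k}\psi_n$. We call it the \emph{wave function} of $\Psi$. In flat space we absorb the gauge potential into $M$, and write $D=iY-M(z)$.

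\medskip
{\bf Theorem 2:} {\it
\begin{enumerate}
\item Let $\psi$ solve $D\psi=0$ for the operator (\ref{eq:DIRAC}), and be real-analytic on a star-shaped domain of normal coordinates. Let $\sum_{n\le k}\psi_n$ be the wave function of $\Psi=\psi(Z)\Omega$. For each compact subset $K$ of the domain there are weights $c_{kn}$ and constants $C$ and $\theta<1$ such that
\[
\sup_K\Big\|\psi-\sum_{n\le k}c_{kn}\psi_n\Big\|\le C\theta^k .
\]
\item In flat space let $M=\sum M_\alpha z^\alpha$ and $\xi=\sum\xi_\alpha z^\alpha$ be entire, and let $\psi$ be the solution with Cauchy data $\xi$. Put
\[
v(s)=\sum_\alpha\|M_\alpha\|s^{|\alpha|},\qquad
u(s)=\Big(\sum_\alpha\|\xi_\alpha\|s^{|\alpha|}\Big)\exp\int_0^sv .
\]
Then no weights are needed: for $4|z^0|+|z^1|+|z^2|+|z^3|\le a<b$,
\[
\|\psi(z)-\psi^{(k)}(z)\|\le u(b)\,(a/b)^{k+1}.
\]
Conversely, every limit of wave functions that is locally uniform on $\Cbb^4$ solves $D\psi=0$.
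\item In flat space let $M$ be smooth, and let $\psi$ be any smooth solution. There are polynomials $M^{(k)}\to M$, and exact finite solutions in the backgrounds $M^{(k)}$, whose wave functions tend to $\psi$. Both limits are locally uniform with all derivatives. If $M$ is entire, one may instead keep $M^{(k)}=M$.
\end{enumerate}}

The proof is in Appendix B. The weights in part 1 depend only on the layer, that is, on $\breve\imath$, so applying them respects Lorentz covariance.

\section*{\centering CONCLUSIONS}

The chronon algebra contains Dirac's dynamics at every odd $N\ge3$, and in every external gravitational, gauge and Higgs field. Two changes to \cite{THESIS} bring this about. The commuting vector $Z^\mu$ serves as position, and the free symmetry is reduced from $\so(3,3)$ to $\so(3,2)$. The number of chronons then controls how many derivatives of a solution are represented. It introduces no error into any of them.

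Our results concern one quantum in classical fields, described from a chosen event. For backgrounds that are not analytic, the Taylor coefficients at that event do not determine the field, which is why part 3 of Theorem 2 approximates the field first. The coordinates $Z^\mu$ are nilpotent and the invariant form of Appendix A is indefinite. Some such feature is unavoidable, since the Lorentz group has no nontrivial finite-dimensional unitary representation. Probabilities must therefore be computed from the reconstructed continuum solution. We have not quantized the external fields.

\section*{\centering APPENDIX A\\ THE ACTION PRINCIPLE}

Let $\tau(f)=(\Box^kf)(0)$ for a scalar series $f$. Give $W$ its Hermitian product, and let $\dagger$ conjugate the coefficients of a series.

\medskip
{\bf Proposition 5:} {\it The formula
\[
(\Phi\psi,\Phi\psi')=\tau\big(\sqrt{|g|}\;\psi^\dagger\Gamma^0\psi'\big)
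\]
defines a nondegenerate Hermitian form on $\Mc$, invariant under proper orthochronous Lorentz transformations and unitary gauge transformations. If the operator (\ref{eq:DIRAC}) is formally symmetric, then $\breve D$ is anti-Hermitian. Its null vectors are then the stationary points of the real action $i(\Psi,\breve D\Psi)$.}

\medskip
{\bf Proof:} The top layer $V_{2k}=wV_0$ is one-dimensional, hence a Lorentz scalar. Up to scale, $\tau$ is the only Lorentz-invariant functional on homogeneous polynomials of degree $2k$. So $\tau(f)$ is a nonzero multiple of the top component of $\Phi f$. Since $\ker\Phi$ is an ideal, the bilinear form $\tau(fh)$ passes to $V$.\footnote{The quotient by the radical of this form is known as the apolar algebra of a power of a quadric \cite{FLAVI}.}

For this form the $z^\mu$ are symmetric. The $L_{\mu\nu}$ are antisymmetric by invariance, and $H$ is antisymmetric because $\tau((2k-\vt)(fh))=0$. To treat $P_\mu$, put
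\[
\delta(f,h)=\tau\big((P_\mu f)h-fP_\mu h\big).
\]
By (\ref{eq:ZP}), $[P_\mu,z^\nu]$ is antisymmetric, so $\delta(z^\nu f,h)=\delta(f,z^\nu h)$. Hence
\[
\delta(f,h)=\delta(1,fh)=-\tau(P_\mu(fh))=0,
\]
the last step because $V$ has no layer $2k+1$. Thus $P_\mu$ is symmetric.

The radical of the form is therefore a proper submodule of $V$, and so is zero. In other words, $\ker\Phi$ is the radical of a form with real coefficients, and is stable under conjugation. The stated Hermitian form is consequently well defined and nondegenerate. Its invariance follows from that of $\tau$ and of $\sqrt{|g|}\,\psi^\dagger\Gamma^0\psi'$.

By part 4 of Theorem 1, we may conjugate $D$ by $|g|^{1/4}$. This removes $\sqrt{|g|}$ from the form and makes $D$ symmetric for the measure $d^4z$. Then $B=D-iY$ is symmetric too. By the proof of Proposition 4, $B$ is built from matrix functions and the $L_{\mu\nu}$. The adjoints of these are the same for $d^4z$ and for $\tau$, so $B$ is Hermitian on $\Mc$. Finally $Q$, $X$ and $\sigma$ are Hermitian, and $H$ is anti-Hermitian. Each of the four terms of (\ref{eq:DEF}) is therefore anti-Hermitian. \done

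\section*{\centering APPENDIX B\\ PROOF OF THEOREM 2}

By Theorem 1, the wave function of $\psi(Z)\Omega$ is the $k$-jet of $\psi$. What remains are classical arguments of summation and majorization.

\medskip
{\bf Part 1.} We may enlarge $K$ to be star-shaped. The solution extends holomorphically to a complex neighborhood of $K$. So for some $\epsilon>0$, the function $t\mapsto\psi(tz)$ is holomorphic within distance $2\epsilon$ of $[0,1]$, and bounded there uniformly for $z\in K$.

Let $\Sigma$ be the curve at distance $\epsilon$ from $[0,1]$. The map $s=1/t$ takes the closed exterior of $\Sigma$, including $\infty$, onto a closed Jordan domain $E$ that omits the point 1. By the Bernstein-Walsh theorem \cite{WALSH}, a function holomorphic near a closed Jordan domain is approximated on it by polynomials of degree at most $k$, with error $O(\theta^k)$ for some $\theta<1$. Let $q_k(s)=\sum_{n\le k}c_{kn}s^n$ be such approximants to $1/(1-s)$ on $E$. Cauchy's formula gives
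\[
\psi(z)-\sum_{n\le k}c_{kn}\psi_n(z)
=\frac1{2\pi i}\oint_\Sigma\psi(tz)\left[\frac1{1-1/t}-q_k(1/t)\right]\frac{dt}t ,
\]
and the estimate follows.

\medskip
{\bf Part 2.} The equation is
\[
\pa_0\psi=-\sum_{j=1}^3\Gamma^0\Gamma^j\pa_j\psi-i\Gamma^0M\psi,
\]
and its Dirac matrices are unitary. Write $\ll$ for coefficientwise majorization of norms. Put $s=4z^0+z^1+z^2+z^3$ and $F(z)=u(s)$. The functions $u$ and $v$ are entire, and $vu\ll u'$. Also $M\ll v(s)$ and $\xi\ll F|_{z^0=0}$. Furthermore,
\[
\sum_{j=1}^3\pa_jF+v(s)F=3u'+vu\ll4u'=\pa_0F .
\]
Induction on the power of $z^0$ now gives $\psi\ll F$, so $\psi$ is entire. Writing $u=\sum u_ns^n$, we get
\[
\|\psi-\psi^{(k)}\|\le\sum_{n>k}u_na^n\le(a/b)^{k+1}u(b).
\]

For the converse, note that $D\psi^{(k)}$ has no terms of degree below $k$. Under locally uniform convergence on $\Cbb^4$ each Taylor coefficient converges. The limit therefore satisfies $D\psi=0$ in every degree.

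\medskip
{\bf Part 3.} Choose polynomials $M^{[l]}\to M$ and $\xi^{[l]}\to\psi|_{z^0=0}$, locally uniformly with all derivatives. If $M$ is entire, take $M^{[l]}=M$. The energy estimates for symmetric hyperbolic systems on truncated light cones \cite{FRIEDRICHS} show that the corresponding solutions $\psi^{[l]}$ tend to $\psi$ in the same sense. By part 2 each $\psi^{[l]}$ is entire, and is the limit of its $k$-jets with all derivatives. By Theorem 1 these jets are wave functions of exact finite solutions. The topology is metrizable, so it suffices to let $l=l(k)$ tend to infinity slowly enough. \done

\begin{thebibliography}{99}

\bibitem{EINSTEIN} A. Einstein, On the method of theoretical physics, Philosophy of Science {\bf 1}, 163 (1934).

\bibitem{THESIS} A. A. Galiautdinov, {\it Quantum theory of elementary processes}, Ph.D. thesis, Georgia Institute of Technology (2002), hep-th/0203263.

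\bibitem{GF} A. A. Galiautdinov and D. R. Finkelstein, Chronon corrections to the Dirac equation, hep-th/0106273.

\bibitem{YANG} C. N. Yang, Phys. Rev. {\bf 72}, 874 (1947).

\bibitem{SEGAL} I. E. Segal, Duke Math. J. {\bf 18}, 221 (1951).

\bibitem{BAUGH} J. Baugh, A. Galiautdinov, D. R. Finkelstein, M. Shiri-Garakani and H. Saller, Elementary operations, quant-ph/0411213.

\bibitem{DRF11} D. R. Finkelstein, Quantum simplicial dynamics, arXiv:1108.1495; Palev statistics and the chronon, arXiv:1201.1597.

\bibitem{FP} G. Fiore and F. Pisacane, Fuzzy circle and new fuzzy sphere through confining potentials and energy cutoffs, arXiv:1709.04807.

\bibitem{PISACANE} F. Pisacane, $O(D)$-equivariant fuzzy hyperspheres, arXiv:2002.01901.

\bibitem{RIEFFEL} M. A. Rieffel, Dirac operators for matrix algebras converging to coadjoint orbits, arXiv:2108.01136.

\bibitem{MMM} T. Martini\'c Bila\'c, S. Meljanac and S. Mignemi, Generalized Heisenberg algebra from $o(2,4)$, arXiv:2606.05049.

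\bibitem{KOSS} T. Kobayashi, B. \O rsted, P. Somberg and V. Sou\v cek, Branching laws for Verma modules and applications in parabolic geometry. I, arXiv:1305.6040.

\bibitem{KS} L. K\v ri\v zka and P. Somberg, Equivariant differential operators on spinors in conformal geometry, arXiv:1602.01403.

\bibitem{FRIEDRICHS} K. O. Friedrichs, Symmetric hyperbolic linear differential equations, Comm. Pure Appl. Math. {\bf 7}, 345 (1954).

\bibitem{DIRAC35} P. A. M. Dirac, The electron wave equation in de-Sitter space, Ann. Math. {\bf 36}, 657 (1935).

\bibitem{PARTHASARATHY} R. Parthasarathy, Dirac operator and the discrete series, Ann. Math. {\bf 96}, 1 (1972).

\bibitem{HKP} J.-S. Huang, Y.-F. Kang and P. Pand\v zi\'c, Dirac cohomology of some Harish-Chandra modules, Transform. Groups {\bf 14}, 163 (2009).

\bibitem{FLAVI} C. Flavi, Decompositions of powers of quadrics, arXiv:2411.03161.

\bibitem{WALSH} J. L. Walsh, {\it Interpolation and Approximation by Rational Functions in the Complex Domain} (American Mathematical Society, 1935), Chapter IV.

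\end{thebibliography}

\end{document}
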